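\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Fp}{\mathbb F_p}

\title{Algebraically clean graphs of free groups are retracts of free-by-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fundamental group of an algebraically clean graph of free groups is a retract of a semidirect product of two finite rank free groups. This gives a short proof of the theorem of Jankiewicz and Schreve that these groups are virtually residually $p$-finite for every prime $p$. We also recover their results on cohomological goodness, $p$-completeness and poly-freeness.
\end{abstract}

\maketitle

\section{Introduction}

A graph of groups over a finite connected graph is an \emph{algebraically clean graph of free groups} if its vertex and edge groups are free of finite rank and every edge map is an isomorphism onto a free factor. The simplest examples are the semidirect products $L\rtimes Q$ of finite rank free groups, which split with a single vertex group $L$ and one loop for each basis element of $Q$. Others arise as finite index subgroups of many $2$-dimensional Artin groups \cite{Jan22,Jan24}. Throughout the paper, $G$ denotes the fundamental group of an algebraically clean graph of free groups.

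\subsection{Virtual residual $p$-finiteness}
For a prime $p$, a group is \emph{residually $p$-finite} if each of its nontrivial elements survives under some homomorphism to a finite $p$-group. Wise showed that $G$ is residually finite \cite{Wise02}, and Jankiewicz and Schreve strengthened this as follows.

\begin{Theorem}[{\cite[Thm 1.1]{JS}}]\label{thm:main}
For every prime $p$, the group $G$ has a residually $p$-finite subgroup of finite index.
\end{Theorem}

Their proof, the only earlier one we know, filters the vertex groups by their lower $p$-central series and checks that these filtrations are compatible and separate the edge groups. It then shows, by passing to covers, that each of the resulting graphs of finite $p$-groups has a residually $p$-finite fundamental group, and concludes with a criterion of Aschenbrenner and Friedl \cite{AF}. The much easier case of $L\rtimes Q$ appears there as a warm-up. We show that the general case reduces to it.

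\begin{Theorem}\label{thm:retract}
The group $G$ is a retract of a semidirect product $L\rtimes Q$ of two finite rank free groups.
\end{Theorem}

The action of $Q$ is given by explicit products of two involutions, and the embedding of $G$ is injective because we write down a left inverse. As a result, our proof of Theorem~\ref{thm:main} needs no normal forms, actions on trees, separability of edge groups or graphs of finite groups. It occupies Sections~\ref{sec:graphs} and~\ref{sec:residual}.

The closest earlier result to Theorem~\ref{thm:retract} is due to Linton \cite[Thm 1.2]{Linton}: every finitely generated free-by-cyclic group is a retract of a \{finitely generated free\}-by-cyclic group. (He credits Minasyan with suggesting the retraction.) This covers the case where the underlying graph is a single loop, and it is what led us to look for a retraction in general. We do not use it in the proof. Our device of adding a redundant copy of some generators is a form of the familiar stabilization trick for Nielsen equivalence. Virtual residual $p$-finiteness of $L\rtimes Q$ is well known, see \cite{Lub80,JS}. We include a proof, using the augmentation ideal in the manner of Magnus \cite{Magnus}.

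\subsection{Cohomology of completions}
A group $\Gamma$ is \emph{cohomologically good} if the map to its profinite completion induces an isomorphism $H^*_{cont}(\widehat\Gamma,A)\to H^*(\Gamma,A)$ for every finite $\Gamma$-module $A$. A residually $p$-finite group is \emph{cohomologically $p$-complete} if the same holds for its pro-$p$ completion and the trivial module $\Fp$.

\begin{Theorem}[{\cite[Thm 1.2]{JS}}]\label{thm:good}
The group $G$ is
\begin{enumerate}
\item cohomologically good, and
\item virtually cohomologically $p$-complete for every prime $p$.
\end{enumerate}
\end{Theorem}

Part (1) follows formally from Theorem~\ref{thm:retract} and a result of Serre. For part (2) we use a Mayer--Vietoris argument, as in \cite{AF,JS}, but only for discrete groups.

\subsection{Poly-freeness}
A group is \emph{normally poly-free} if it has a finite series of normal subgroups whose successive quotients are free, of any rank. Theorem~\ref{thm:retract} immediately gives the following.

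\begin{Theorem}[{\cite[Thm 1.3]{JS}}]\label{thm:polyfree}
The group $G$ is normally poly-free.
\end{Theorem}

\section{Graphs of groups}\label{sec:graphs}

\subsection{Reduction to one vertex}
Suppose that an edge $e$ joins distinct vertices $u$ and $v$, and write $G_u=A*G_e$ and $G_v=G_e*B$. Then $G_u*_{G_e}G_v=A*G_e*B$ is free of finite rank, and both $G_u$ and $G_v$ are free factors of it. Contracting $e$ and placing this group at the new vertex therefore gives an algebraically clean graph of free groups with the same fundamental group. We repeat this until one vertex is left (compare \cite[Prop 2.1]{JS}) and obtain
\begin{equation}\label{eq:hnn}
G=\langle\, F,t_1,\dots,t_k \mid t_iat_i^{-1}=\phi_i(a)\text{ for } a\in N_i,\ 1\le i\le k\,\rangle,
\end{equation}
where $F$ is free of finite rank and each $\phi_i\colon N_i\to M_i$ is an isomorphism between free factors of $F$.

\subsection{The retraction}
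Let $\overline F=\{\overline x\mid x\in F\}$ be a second copy of $F$, and let $Z$ be the free group on $z_1,\dots,z_k$. Set
\[
L=F*\overline F*Z,
\]
and define $r\colon L\to G$ by $r(x)=r(\overline x)=x$ for $x\in F$, and $r(z_i)=t_i$.

\begin{Lemma}\label{lem:swap}
For each $i$ there is $\sigma_i\in\Aut(L)$ such that $r\sigma_i=r$ and $\sigma_i(a)=z_i^{-1}\phi_i(a)z_i$ for all $a\in N_i$.
\end{Lemma}

\begin{proof}
We drop the index $i$. Write $F=N*N'=M*M'$, so that
\[
L=\overline N*M*C,\qquad\text{where } C=\overline{N'}*M'*Z.
\]
Since $z\in C$, conjugating $M$ by $z$ while fixing $\overline N*C$ is an automorphism of $L$. Hence also
\[
L=\overline N*(z^{-1}Mz)*C.
\]
So we have two involutions of $L$, each exchanging two isomorphic free factors:
\begin{itemize}
\item $\alpha$ exchanges $x$ and $\overline x$ for $x\in F$, and is the identity on $Z$;
\item $\beta$ exchanges $\overline a$ and $z^{-1}\phi(a)z$ for $a\in N$, and is the identity on $C$.
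\end{itemize}
The exchanged elements have the same image under $r$. For $\beta$, this is the relation $a=t^{-1}\phi(a)t$ of $G$. Thus $r\alpha=r\beta=r$, and $\sigma=\beta\alpha$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $Q$ be the free group on $s_1,\dots,s_k$, and form $H=L\rtimes Q$ with $s_iys_i^{-1}=\sigma_i(y)$ for $y\in L$. Since $r\sigma_i=r$, setting $r(s_i)=1$ extends $r$ to a homomorphism $H\to G$. In the other direction, define
\[
j\colon G\to H,\qquad j(x)=x\ \text{ for } x\in F,\qquad j(t_i)=z_is_i.
\]
This respects the relations in \eqref{eq:hnn}, because for $a\in N_i$ we have
\[
(z_is_i)\,a\,(z_is_i)^{-1}=z_i\sigma_i(a)z_i^{-1}=\phi_i(a).
\]
The composition $rj$ fixes the generators of $G$, so it is the identity.
\end{proof}

\section{Residual $p$-finiteness}\label{sec:residual}

Fix a prime $p$. We use two textbook facts: free groups are residually $p$-finite \cite[6.1.9]{Robinson}, and the augmentation ideal of $\Fp[P]$ is nilpotent when $P$ is a finite $p$-group \cite[Lem 3.1.6]{Passman}.

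\subsection{Free-by-free groups}
Let $I$ be the augmentation ideal of the group algebra $R=\Fp[L]$. The action of $Q$ on $L$ extends to an action on $R$ by algebra automorphisms that preserve $I$. Since $xy-1\equiv(x-1)+(y-1)$ modulo $I^2$ for $x,y\in L$, and $L$ is finitely generated, the vector space $I/I^2$ is finite. Let $Q_0$ be the kernel of the action of $Q$ on $I/I^2$. Then
\[
H_0=L\rtimes Q_0
\]
is a normal subgroup of finite index in $H$.

\begin{Lemma}\label{lem:unipotent}
For every homomorphism $f$ from $L$ to a finite $p$-group, there is a homomorphism $\rho$ from $H_0$ to a finite $p$-group such that $L\cap\ker\rho\subseteq\ker f$.
\end{Lemma}

\begin{proof}
The group $H$ acts linearly on $R$ by $(xq)\cdot w=x\,q(w)$, for $x\in L$, $q\in Q$ and $w\in R$, and it preserves every power of $I$. The quotient $I^m/I^{m+1}$ is spanned by products of $m$ elements of $I$, and such a product depends only on the classes of its factors in $I/I^2$. Hence $I^m/I^{m+1}$ is finite and $Q_0$ acts trivially on it. So does $L$, as $(x-1)I^m\subseteq I^{m+1}$ for $x\in L$. Therefore, for every $n$, the group $H_0$ acts on the finite vector space $R/I^n$ by unitriangular matrices, and these form a finite $p$-group.

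Let $P$ be the target of $f$. Choose $n$ such that the induced map $R\to\Fp[P]$ kills $I^n$, and let $\rho$ be the action of $H_0$ on $R/I^n$. If $x\in L\cap\ker\rho$, then $x-1=x\cdot 1-1$ lies in $I^n$, so $f(x)=1$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An element of $H_0$ outside $L$ has nontrivial image in the free group $Q$, so it survives in a finite $p$-group. A nontrivial element of the free group $L$ survives under some $f$ as in Lemma~\ref{lem:unipotent}, and hence under $\rho$. So $H_0$ is residually $p$-finite. The subgroup $G_0=j^{-1}(H_0)$ has finite index in $G$, and $j$ embeds it in $H_0$.
\end{proof}

\section{Goodness and cohomological $p$-completeness}

We keep the notation of the previous sections.

\subsection{Goodness}

\begin{proof}[Proof of Theorem~\ref{thm:good}(1)]
An extension of one finite rank free group by another is good \cite[I.2.6, Exercise 2]{Serre} (see also \cite[Lem 3.3]{GJZ}), so $H$ is good. Regard a finite $G$-module $A$ as an $H$-module through $r$. Then $r^*$ and $j^*$ exhibit the map $H^*_{cont}(\widehat G,A)\to H^*(G,A)$ as a retract of the corresponding map for $H$. A retract of an isomorphism is an isomorphism.
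\end{proof}

\subsection{Cohomological $p$-completeness}
We show that $G_0$ is cohomologically $p$-complete, by verifying a criterion of Serre \cite[I.2.6, Exercise 1]{Serre} whose proof we recall at the end. All cohomology now has coefficients in $\Fp$. Let $\mathcal U$ be the set of normal subgroups of $p$-power index in $G_0$. For a finitely generated group $K$, the subgroup $\Phi(K)=K^p[K,K]$ is characteristic and of $p$-power index, and every class in $H^1(K)$ vanishes on it.

\begin{Lemma}\label{lem:efface}
Every $U\in\mathcal U$ contains some $V\in\mathcal U$ such that the restriction $H^q(U)\to H^q(V)$ is zero for all $q\geq1$.
\end{Lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree of \eqref{eq:hnn}. Its vertex and edge stabilizers are the conjugates of $F$ and of the $N_i$. They all lie in $G_0$, since $G_0$ is normal in $G$ and contains $F$.

Let $e$ be an edge of $T$ with stabilizer $G_e$, and let $U_e=U\cap G_e$. Then $\Phi(U_e)$ is normal of $p$-power index in $G_e$. We claim that some $W\in\mathcal U$ satisfies $W\cap G_e\subseteq\Phi(U_e)$. Conjugation by $G$ preserves $\mathcal U$, so we may assume that $G_e=N_i$. This is a free factor of $L$, so the quotient map $N_i\to N_i/\Phi(U_e)$ extends to a homomorphism $f$ on $L$. With $\rho$ as in Lemma~\ref{lem:unipotent}, the subgroup $W=j^{-1}(\ker\rho)$ proves the claim.

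Choose such a $W$ for one edge in each of the finitely many $G_0$-orbits, and let $V\in\mathcal U$ be the intersection of these subgroups with $\Phi(U)$. Then the restriction is zero for $q=1$. Moreover, $U$ and $V$ are normal in $G_0$, so $V_e=V\cap G_e$ lies in $\Phi(U_e)$ for every edge $e$.

All stabilizers are free, so the Mayer--Vietoris sequence of the action on $T$ \cite[VII.9]{Brown} shows that $H^q(U)=0$ for $q\geq3$, and that the top map in the following commutative square is onto.
\[
\begin{CD}
\prod_{e\in U\backslash E(T)}H^1(U_e) @>>> H^2(U)\\
@VVV @VVV\\
\prod_{e\in V\backslash E(T)}H^1(V_e) @>>> H^2(V)
\end{CD}
\]
Up to conjugation, the components of the left map are the restrictions $H^1(U_e)\to H^1(V_e)$, which vanish. Hence the right map vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}(2)]
Take the direct limit over $U\in\mathcal U$ of the Hochschild--Serre spectral sequences
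\[
H^m\big(G_0/U,H^q(U)\big)\Longrightarrow H^{m+q}(G_0).
\]
By Lemma~\ref{lem:efface}, the rows with $q\geq1$ vanish in the limit. So inflation is an isomorphism $\varinjlim H^m(G_0/U)\to H^m(G_0)$ for every $m$. Its source is the continuous cohomology of the pro-$p$ completion of $G_0$.
\end{proof}

\section{Poly-freeness}

\begin{proof}[Proof of Theorem~\ref{thm:polyfree}]
The normal subgroup $j^{-1}(L)$ of $G$ embeds in $L$, and the quotient of $G$ by it embeds in $Q$. Both are therefore free.
\end{proof}

\end{document}
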